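\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\Zd}{\mathbb{Z}^d}
\newcommand{\betac}{\beta_{\mathrm c}}
\newcommand{\la}[1]{\langle #1\rangle}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\n}{\mathbf{n}}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\title[Analyticity in Infinite Range Ising Models]{Analyticity of the Pressure in the Ordered Phase of Infinite Range Ising Models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the ferromagnetic Ising model on \(\Zd\), \(d\ge2\), with any summable translation invariant pair interaction that is positive between neighbours. We prove that the pressure, the spontaneous magnetization and all correlations of the plus state are analytic in \(\beta\) on the whole of \((\betac,\infty)\). Moreover, the partition functions with plus boundary condition have no zero in a polydisc of complex couplings that does not depend on the volume. No decay rate is assumed, so the exponential mixing used for finite range models is not available. The proof is an induction on partition functions, based on random cluster and random current estimates that are uniform over identifications of vertices.
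\end{abstract}

\maketitle

\section{Introduction}

\subsection{The Model and Its Pressure}
Let \(d\ge 2\) and let \(J:\Zd\to[0,\infty)\) satisfy
\begin{equation}\label{eq:J}
J_0=0,\qquad J_x=J_{-x},\qquad \sum_xJ_x<\infty,\qquad J_x>0\ \text{ if }\|x\|_1=1 .
\end{equation}
The main example is \(J_x=|x|^{-\alpha}\) with \(\alpha>d\). Write \(J_{uv}=J_{u-v}\). For finite \(\Lambda\subset\Zd\), set
\[
Z^+_{\Lambda,\beta,h}=\sum_{\sigma}\exp\Big(\beta\sum_{\{u,v\}}J_{uv}(\sigma_u\sigma_v-1)+h\sum_u(\sigma_u-1)\Big),
\]
where \(\sigma\in\{-1,+1\}^{\Zd}\) equals \(+1\) outside \(\Lambda\). The \emph{pressure} is the limit along cubes
\[
\psi(\beta,h)=\lim|\Lambda|^{-1}\log Z^+_{\Lambda,\beta,h}.
\]
This differs from the usual normalization by a linear function. We denote by \(\la{\cdot}^+_\beta\) the plus state at \(h=0\). We put \(m^*(\beta)=\la{\sigma_0}^+_\beta\) and \(\betac=\inf\{\beta:m^*(\beta)>0\}\).

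\subsection{The Problem of Analyticity on the Coexistence Line}
A ferromagnet is expected to undergo no further transition once it has ordered. That is, \(\beta\mapsto\psi(\beta,0)\) should be analytic on \((\betac,\infty)\). For finite range interactions the picture is as follows.
\begin{itemize}
\item Analyticity at \(h\neq0\) goes back to Lee and Yang and to Lebowitz and Penrose \cite{LP}. Ott \cite{Ott1} derived analyticity from exponential weak mixing, which covers every point off \([\betac,\infty)\times\{0\}\).
\item Ott \cite{Ott2} then treated \(\psi(\cdot,0)\) for \(\beta>\betac\) and \(d\geq 3\), using \cite{Pis,Bod,DGR}. D'Alimonte and Gassmann \cite{DG} obtained analyticity of \(m^*\) for nearest neighbour interactions.
\item At low temperature there is no analytic continuation in \(h\) through \(0\) \cite{Isa}.
\end{itemize}
The extension to infinite range is asked for in \cite{Ott2}. The results we know of in the ordered phase are perturbative.
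\begin{itemize}
\item For power laws and \(\beta\) large, a convergent cluster expansion was built by Affonso, Bissacot, Maia, Rodrigues and Welsch \cite{ABMRW}. See \cite{BC} for \(d=1\).
\end{itemize}

Two obstacles appear at infinite range. Truncated correlations decay no faster than \(J\) \cite{IS}, so the exponential mixing behind \cite{Ott1,Ott2,DG} is lost. Also, when \(\sum|x|J_x=\infty\), the tail of \(J\) dominates the cost of large droplets, so it is not a small perturbation of a truncated model.

\subsection{Notations and Conventions}
Throughout, \(\beta>\betac\) is fixed. The constants \(c,C\) may change from line to line. They depend on \(d,J,\beta\), and never on the volume or on the large scale \(M\) used below. A quantity is \emph{negligible} if it is at most \(e^{-M^{\nu}}\) for some constant \(\nu>0\) and all large \(M\). Neighbours are at \(\ell^1\) distance one, and \(*\)-neighbours at \(\ell^\infty\) distance one. The same words are used for grids of cubes. We write \(\sigma_A=\prod_{u\in A}\sigma_u\), and \(\la{\cdot\,;\cdot}\) for covariances.

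\subsection{Results}

\begin{theorem}\label{thm:main}
Let \(d\ge2\) and assume \eqref{eq:J}. Then \(\psi(\beta,0)\), \(m^*(\beta)\) and \(\la{\sigma_A}^+_\beta\), for every finite \(A\), are real analytic in \(\beta\) on \((\betac,\infty)\).
\end{theorem}

This follows from a statement in which every coupling is perturbed separately.

\begin{theorem}\label{thm:zeros}
Let \(d\ge2\), assume \eqref{eq:J} and let \(\beta>\betac\). There is \(r>0\) with the following property. For every finite \(\Lambda\subset\Zd\), every \((h_u)\in[0,1]^\Lambda\), and all complex \(z_{uv},z_u\) within distance \(r\) of \(\beta\),
\[
\sum_{\sigma\equiv+1\text{ off }\Lambda}\exp\Big(\sum_{\{u,v\}}z_{uv}J_{uv}(\sigma_u\sigma_v-1)+\sum_{u\in\Lambda}z_uh_u(\sigma_u-1)\Big)\neq0 .
\]
The corresponding complex expectations satisfy \(|\la{\sigma_A}|\le4^{|A|}\).
\end{theorem}

\begin{remark}
We prove nothing for \(d=1\) or for \(\beta\le\betac\). The proof uses \(d\geq2\) in an essential way.
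\end{remark}

\subsection{Organization of the Paper}
We show by induction that fixing one spin hardly changes the ratio of the complex to the real partition function. Such inductions are classical \cite{DS}; see \cite{SS} for a recent version driven by a coupling. They normally need estimates under all boundary conditions, and these fail when phases coexist. We use a smaller family of models, defined in Section~\ref{sec:states}, and add a second induction hypothesis that controls interfaces.

Sections~\ref{sec:finite} and~\ref{sec:coarse} build a coarse graining under \eqref{eq:J}. For nearest neighbours this is due to Pisztora and Bodineau \cite{Pis,Bod}; see also \cite{Sev}. Our argument uses Lebowitz's inequality in the manner of \cite{LPf}, with a sprinkling from scale to scale inspired by \cite{EH}. Section~\ref{sec:trunc} bounds truncated correlations. As in \cite{DGR,GPPS}, which treat nearest neighbours, connectivity is transferred from the random cluster model to double currents. The induction is in Section~\ref{sec:induction}; its inclusion--exclusion over separating sets follows an idea of \cite{GP}. Classical tools are recalled in Appendix~\ref{app}.

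\section{Networks and States}\label{sec:states}

Let \(M\) be a large multiple of \(2\ell\), where \(\ell\) is a constant fixed in Section~\ref{sec:coarse}. Put \(a=1/(3d)\) and \(k=\lceil M^{a/4}\rceil\). The \emph{blocks} are the cubes \(Mx+[0,M)^d\), \(x\in\Zd\).

Take the data of Theorem~\ref{thm:zeros}, with \(h_u=0\) off \(\Lambda\). Let \(\Lambda_0\) be a cube made of blocks that contains \(\Lambda\) and its neighbours. Add two vertices \(g=g^+\) and \(g^-\). The \emph{edges} are the pairs in \(\Lambda_0\), with weights \(J_{uv}\), and the \emph{exterior edges} \(\{u,g\}\), with weights \(h_u+\sum_{v\notin\Lambda_0}J_{uv}\). Edges of weight zero are omitted. The total weight at a lattice vertex is at most \(C\). Each edge \(f\) carries a parameter \(z_f\) with \(|z_f-\beta|\le r\). Grouping the exterior terms preserves this condition, since discs are convex.

\subsection*{Networks}
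A \emph{network} \(H\) is a set of edges together with a partition of \(\Lambda_0\cup\{g^+,g^-\}\) into \emph{classes}. Set
\[
Z_z(H)=\sum_\sigma\prod_{f=\{u,v\}\in H}e^{z_fJ_f(\sigma_u\sigma_v-1)},
\]
where \(\sigma\) is constant on classes and \(\sigma_{g^\pm}=\pm1\). If \(g^+\) and \(g^-\) share a class, then \(H\) is \emph{null} and \(Z_z(H)=0\). If \(g^-\) is alone in its class, \(H\) is a \emph{plus} network. For non-null \(H\), let \(\bar H\) be the plus network obtained by moving the lattice vertices of the class of \(g^-\) to the class of \(g^+\). For \(s\in\{\pm\}^S\), the network \(H^{S,s}\) is obtained by merging the class of each \(u\in S\) with that of \(g^{s_u}\). When \(s\equiv+\) we write \(H^S\) and say that \(S\) is \emph{pinned}.

Let \(F\) be a set of edges of \(H\). For \(\xi\subset F\), let \(H_\xi\) be obtained by deleting \(F\) and merging the classes of the two endpoints of each edge of \(\xi\). The Fortuin--Kasteleyn expansion reads
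\begin{equation}\label{eq:FK}
Z_z(H)=\sum_{\xi\subset F}w_z(\xi)Z_z(H_\xi),\qquad w_z(\xi)=\prod_{f\in\xi}(1-e^{-2z_fJ_f})\prod_{f\in F\setminus\xi}e^{-2z_fJ_f}.
\end{equation}
Taking for \(F\) all edges shows that \(Z_\beta(H)\le Z_\beta(\bar H)\).

The random cluster measure \(\phi_G\) of a plus network \(G\) has marginal \(w_\beta(\xi)Z_\beta(G_\xi)/Z_\beta(G)\) on \(F\). Connections may use open edges and classes. In contrast, a connection \emph{in} a set \(T\subset\Zd\) may only use open edges with both endpoints in \(T\).

\subsection*{States}
A \emph{state} is a non-null network together with a set of \emph{alive} blocks in \(\Lambda_0\). The vertices of these blocks are called alive, and all other blocks of \(\Zd\) are \emph{dead}. A \emph{port} of sign \(\pm\) is the intersection of the class of \(g^\pm\) with a face of an alive block, provided that the face is adjacent to a dead block and the intersection has at least \(k\) vertices. We require:
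\begin{enumerate}
\item[(S1)] The lattice endpoints of every edge are alive. All edges inside an alive block, and all nearest neighbour edges between alive blocks, are present.
\item[(S2)] Every face of an alive block that is adjacent to a dead block contains a port.
\end{enumerate}
The classes are otherwise arbitrary. The model of Theorem~\ref{thm:zeros} is a plus state: all blocks of \(\Lambda_0\) are alive and \(\Lambda_0\setminus\Lambda\) is pinned.

\section{A Finite Size Criterion}\label{sec:finite}

In this section all measures have free boundary condition and no field. Write \(m_A=|A|^{-1}\sum_{u\in A}\sigma_u\) and
\[
\Delta(A,A')=\la{m_A^2}\la{m_{A'}^2}-\la{m_Am_{A'}}^2 .
\]

\begin{lemma}\label{lem:parallel}
Consider the model on a finite set containing \(Q\), where \(Q\) is a cube or a box made of two equal cubes. Let \(A,A'\subset Q\) have at least \(n\) points each. Suppose that \(\la{\sigma_u(m_A+m_{A'})}\ge t\) for all \(u\in Q\) and all inverse temperatures \(b\) in an interval \(I\). Then \(\int_I\Delta(A,A')\,db\le Ct^{-2}n^{-1/2}\).
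\end{lemma}
\begin{proof}
Put \(p_u=\la{\sigma_um_A}\), \(p'_u=\la{\sigma_um_{A'}}\) and \(\chi_u=p_u/(p_u+p_u')\). Then
\[
p_up'_v-p_vp'_u=(p_u+p_u')(p_v+p_v')(\chi_u-\chi_v).
\]
By \eqref{eq:Leb},
\[
\frac{d}{db}\la{m_Am_{A'}}\ge ct^2\sum_{u\sim v}|\chi_u-\chi_v|,
\]
where the sum is over neighbours in \(Q\). On the other hand, \(\Delta(A,A')\) is the average of \(p_up'_v-p_vp'_u\) over \(A\times A'\). For \(U\subset Q\), the average of \(|\one_U(u)-\one_U(v)|\) over \(A\times A'\) is at most \(2\min(1,|U|/n,|Q\setminus U|/n)\). By the isoperimetric inequality in \(Q\) and \(d\ge2\), this is at most \(Cn^{-1/2}\) times the size of the edge boundary of \(U\) in \(Q\). Integrating over the level sets of \(\chi\) gives \(\Delta\le Cn^{-1/2}\sum_{u\sim v}|\chi_u-\chi_v|\). Now integrate in \(b\).
\end{proof}

Fix \(\betac<\beta_0<\beta_1<\beta_2<\beta\) and put \(\theta=m^*(\beta_0)^2/2\).

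\begin{lemma}\label{lem:order}
There are integers \(D,\ell_0,K\) such that the following holds for all \(j\ge0\). Let \(Q\) be a cube of side \(\ell_j=D^j\ell_0\), and let \(\hat Q\) be the concentric cube of side \(\ell_j+2K\). In the model on \(\hat Q\) at \(\beta_1\),
\[
\la{m_Q^2}\ge\theta/2,\qquad \la{\sigma_um_Q}\ge t_j:=\theta D^{-j/100}\quad(u\in Q).
\]
\end{lemma}
\begin{proof}
Choose \(D\) with \(D^{-1/100}\le\sqrt{\theta/8}\), and then \(\ell_0\) large. Put \(b_j=\beta_1-2^{-j}(\beta_1-\beta_0)\) and \(\theta_j=\theta\prod_{i<j}(1-2^{-i-2})\ge\theta/2\). We prove the bounds at \(b_j\), with \(\theta_j\) in place of \(\theta/2\). By Griffiths' inequalities they then persist in larger volumes and at larger \(b\). For \(j=0\) they follow from \eqref{eq:free}, once \(K\) is large enough.

Assume the bounds at step \(j\). Cut a cube \(Q\) of side \(\ell_{j+1}\) into \(D^d\) cubes. Join two of them, \(Q'\) and \(Q''\), by a chain of at most \(dD\) adjacent ones. By Lemma~\ref{lem:parallel} there is \(b\in[b_j,b_{j+1}]\) at which all consecutive pairs have \(\Delta\le CD2^jt_j^{-2}\ell_j^{-1}\). At this \(b\), the angle in \(L^2\) between \(m_{Q'}\) and \(m_{Q''}\) is at most
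\[
\alpha_j=C(D)\,2^{j/2}t_j^{-1}\ell_j^{-1/2}\le2^{-j-2}t_j .
\]
The last inequality holds for all \(j\) when \(\ell_0\) is large. Hence, for \(u\in Q'\),
\[
\la{m_{Q'}m_{Q''}}\ge\theta_j\cos\alpha_j\ge\theta_{j+1},\qquad \la{\sigma_um_{Q''}}\ge\sqrt{\theta/2}\,(t_j-\alpha_j)\ge t_{j+1}.
\]
Both left sides increase with \(b\), so these inequalities hold at \(b_{j+1}\) for all \(Q',Q''\). Averaging completes the step.
\end{proof}

A cluster in a cube of side \(\ell\) is \emph{giant} if it has at least \(\sqrt\ell\) vertices on each face.

\begin{proposition}\label{prop:finite}
For every \(\eta>0\) there is \(\ell\) such that, for a cube of side \(\ell\), each of the following events has probability at least \(1-\eta\) at \(\beta\).
\begin{enumerate}
\item The cube contains a giant cluster.
\item Two given sets are connected through the cube. Here each set consists of at least \(\sqrt\ell\) outer neighbours of the cube, and the nearest neighbour edges from the sets to the cube are added to the graph.
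\end{enumerate}
\end{proposition}
\begin{proof}
We use the cube \(\hat Q\), with \(\ell=\ell_j+2K\) and \(j\) large. Let \(A_1,\dots,A_{2d}\subset Q\) have at least \(\ell^{1/3}\) points each. We claim that at \(\beta_2\), with probability at least \(1-\eta/2\), one cluster has density at least \(\ell^{-1/50}\) in every \(A_i\).

Write \(x_{\mathcal C}(A)=|\mathcal C\cap A|/|A|\) for a cluster \(\mathcal C\). Since \(\la{m_A^2}=\E\sum_{\mathcal C}x_{\mathcal C}(A)^2\), any cube of side \(\ell_{j-j_0}\) carries a cluster of density \(\theta/4\) with probability at least \(\theta/4\), whatever the edges outside its \(K\)-neighbourhood. If \(j_0=j_0(\eta)\) is large, \(Q\) contains many such cubes with disjoint neighbourhoods. So for every \(b\ge\beta_1\), with probability at least \(1-\eta/4\), some cluster has \(x_{\mathcal C}(Q)\ge c(\eta)\).

Let \(\lambda_i=\la{m_{A_i}m_Q}/\la{m_Q^2}\), which is at least \(t_j\). By Lemma~\ref{lem:parallel} there is \(b\in[\beta_1,\beta_2]\) such that, for all \(i\),
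\[
\E\sum_{\mathcal C}\big(x_{\mathcal C}(A_i)-\lambda_ix_{\mathcal C}(Q)\big)^2=\frac{\Delta(A_i,Q)}{\la{m_Q^2}}\le Ct_j^{-2}\ell^{-1/6}.
\]
The cluster found above therefore has \(x_{\mathcal C}(A_i)\ge c(\eta)t_j/2\) for all \(i\), except with probability \(C(\eta)t_j^{-4}\ell^{-1/6}\). As \(t_j\ge\theta\ell^{-1/100}\), the claim holds at \(b\) for large \(j\). The event is increasing, so it holds at \(\beta_2\).

The measure at \(\beta\) dominates the one at \(\beta_2\) with an independent sprinkling of nearest neighbour edges. For (1), apply the claim to the faces of \(Q\), and let the sprinkling open straight segments from there to the faces of \(\hat Q\). For (2), each set is joined to \(Q\) by \(c\sqrt\ell\) disjoint paths of bounded length. With probability tending to one the sprinkling opens \(\ell^{1/3}\) of them, and we apply the claim to their endpoints.
\end{proof}

\section{Coarse Graining}\label{sec:coarse}

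In this section \(H\) is a state, \(G=\bar H\), and probabilities refer to \(\phi_G\).

\subsection*{Cells}
The \emph{cells} are the cubes \(2\ell x+[0,2\ell)^d\). The \emph{corner} of such a cell is \(2\ell x+[0,\ell)^d\). In each corner that has giant clusters, select one by a fixed local rule. The \emph{bond} between two neighbouring alive cells is \emph{open} if both corners have a giant and the selected giants are connected through the cube lying between the corners, as in Proposition~\ref{prop:finite}(2).

Given all the edges it does not use, a bond is closed with probability at most \(3\eta\). Bonds without a common cell use disjoint edges. So a set \(\Gamma\) of bonds is closed with conditional probability at most \((3\eta)^{|\Gamma|/4d}\).

A set of bonds is \emph{linked} if it is connected for the relation of lying on a common unit square. It is \emph{near} a cell if their \(\ell^\infty\) distance, counted in cells, is at most \(4|\Gamma|\). We fix \(\eta\), and hence \(\ell\), so that for every cell and every \(n\ge1\),
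\begin{equation}\label{eq:Peierls}
\sum_{\Gamma\text{ linked and near the cell},\ |\Gamma|\ge n}(3\eta)^{|\Gamma|/4d}\le e^{-2n}.
\end{equation}

Let \(T\) be a box of alive cells whose shortest side has \(L\) cells, with \(L\) large. Suppose two connected sets of cells are not joined by open bonds of \(T\). Then a closed minimal cut \(\Gamma\) separates them, and \(\Gamma\) is linked (Appendix~\ref{app}). So \(\Gamma\) lies in a box of diameter \(|\Gamma|\). If \(|\Gamma|<L/4\), the complement of this box in \(T\) is connected. Hence:
\begin{quote}
\((*)\) Either \(|\Gamma|\ge L/4\), or one of the two sets has diameter at most \(|\Gamma|\) and \(\Gamma\) is near each of its cells.
\end{quote}
Call \(T\) \emph{regular} if it contains no closed linked set of size at least \(L/4\). By \((*)\), opposite faces of a regular box are joined by open bonds, and exactly one cluster of bonds has diameter at least \(L/4\). This cluster is the \emph{core} of \(T\). We identify it with the union of its selected giants. A vertex is \emph{attached in \(T\)} if \(T\) is regular and the vertex is connected in \(T\) to the core.

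\begin{lemma}\label{lem:attach}
There are constants \(c_0>0\) and \(L_0\) such that, for every alive block \(B\):
\begin{enumerate}
\item Let \(T\subset B\) be a box with shortest side \(L\ge L_0\) and at most \(e^{L/10}\) cells. Given the edges not inside \(T\), any \(v\in T\) is attached in \(T\) with probability at least \(c_0\).
\item Let \(A\subset B\) and \(n\le\min(|A|,M)\). Given the edges not inside \(B\), the probability that no vertex of \(A\) is attached in \(B\) is at most \(Ce^{-n^a}\).
\end{enumerate}
\end{lemma}
\begin{proof}
(1) By \eqref{eq:Peierls} and \((*)\), with probability at least \(1/2\) the box is regular and the cell of \(v\) is in the core. Opening all nearest neighbour edges of that cell closes no bond and attaches \(v\). It costs a constant factor.

(2) We may assume that \(n\) is large. Cut \(B\) into \emph{tiles}, that is, boxes with sides between \(L\) and \(2L\) cells, where \(L=\lceil n^{1/2d}\rceil\). Choose \(c\sqrt n\) vertices of \(A\) in distinct tiles. By (1), one of them is attached in its tile, except with probability \((1-c_0)^{c\sqrt n}\). Suppose \(B\) is regular and the core of that tile is not part of the core of \(B\). Then \((*)\) gives a closed linked set of size at least \(L-1\) near one of the chosen tiles. This has probability at most \(Cne^{-2L}\). Finally, \(B\) is irregular with probability at most \(Ce^{-cM}\).
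\end{proof}

\begin{lemma}\label{lem:tight}
For every \(\delta>0\) there is \(N\) such that the following holds for all large \(M\). For every alive vertex \(u\) there is a deterministic set \(W_u\) of at most \(N\) alive blocks, including that of \(u\), such that with probability at least \(1-\delta\) one of these events occurs:
\begin{itemize}
\item the cluster of \(u\) has no alive vertex outside \(W_u\);
\item \(u\) is connected to \(g\), or to the core of a block of \(W_u\), using only classes and edges incident to \(W_u\).
\end{itemize}
\end{lemma}
\begin{proof}
Cut all alive blocks into tiles with sides between \(L\) and \(2L\) cells. Explore the cluster of \(u\) as follows. By a fixed rule, select a new tile containing a vertex of the part found so far, and examine all edges incident to this tile. Stop on reaching \(g\), when no such tile exists, or after \(t\) steps.

At each step the vertex is attached in its tile with conditional probability at least \(c_0\). Choose \(t\) with \((1-c_0)^t\le\delta/3\).

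Let \(\Gamma\) be linked. When we first select a tile with a cell to which \(\Gamma\) is near, no edge used by \(\Gamma\) has been examined. By \eqref{eq:Peierls}, the expected number of closed linked sets of size at least \(L-1\) near selected tiles is therefore at most \(t(2L)^de^{-2(L-1)}\). Choose \(L\) so that this is at most \(\delta/3\). If there is no such set, the blocks of the selected tiles are regular, and their cores contain the cores of these tiles.

Finally, by summability, choose \(R\) so that no examined lattice edge longer than \(R\) is open, except with probability \(\delta/3\). On that event the number of possible histories is bounded in terms of \(t,L,R\). Let \(W_u\) consist of the blocks they visit.
\end{proof}

\subsection*{Blocks}
An alive block \(B\) is \emph{sound} if it is regular and, for each alive neighbour \(B'\), at least \(k\) open nearest neighbour edges join \(B'\) to vertices attached in \(B\). With probability \(1-Ce^{-cM}\), the endpoints in \(B\) of the open edges across such a face contain \(k\) disjoint sets of size \(\sqrt M\). Lemma~\ref{lem:attach}(2) then gives
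\begin{equation}\label{eq:sound}
\phi_G(B\text{ is not sound})\le e^{-M^{a/3}}.
\end{equation}
This also holds given all edges other than those inside \(B\) and the nearest neighbour edges leaving \(B\).

A sound block \(B\) is \emph{good} if each port of \(H\) in \(B\) contains a vertex attached in \(B\), and \(B\cup B'\) is regular for each alive neighbour \(B'\). Other alive blocks are \emph{bad}. Cores of neighbouring good blocks are connected. By Lemma~\ref{lem:attach}(2), applied to a well separated subfamily, there is a negligible \(\zeta\) with
\begin{equation}\label{eq:bad}
\phi_G(\text{all blocks of }\mathcal B\text{ are bad})\le\zeta^{|\mathcal B|}.
\end{equation}

Let \(B_0,\dots,B_j\) be a geodesic in the graph of alive blocks, and put \(r_i=\min(i,j-i)\). Call the geodesic \emph{clear} if, for each \(i\), all blocks within \(\ell^1\) distance \(r_i\) of \(B_i\) are alive. A \emph{barrier} is a \(*\)-connected set of alive blocks that contains some \(B_i\) and has at least \(r_i/2d\) elements. There are at most \(C^n\) barriers of size \(n\). The \(*\)-components of a union of barriers are barriers. So for small \(\lambda\),
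\begin{equation}\label{eq:barriers}
\sum_{\mathcal B\text{ a nonempty union of barriers}}\lambda^{|\mathcal B|}\le\exp\Big(\sum_{n\ge1}(C\lambda)^n\Big)-1\le C\lambda .
\end{equation}

\begin{lemma}\label{lem:barrier}
If the geodesic is clear and no barrier is entirely bad, then a path of good blocks joins \(B_0\) to \(B_j\).
\end{lemma}
\begin{proof}
The blocks \(B_0\) and \(B_j\) are good, since each is a barrier. If \(B_i\) is bad, its bad \(*\)-cluster has size \(n<r_i/2d\). This cluster and its \(*\)-neighbours lie in the \(\ell^\infty\) ball of radius \(n\) around \(B_i\). That ball is alive and contains neither \(B_0\) nor \(B_j\). The exterior \(*\)-boundary of the cluster is therefore good, and it is connected (Appendix~\ref{app}). Use it to bypass the part of the path between its first and last visits to the cluster, and repeat.
\end{proof}

A shortest path from an alive block \(B\) to a block with a dead neighbour is clear, and it ends at a block with a port. So \eqref{eq:bad}, \eqref{eq:barriers} and Lemma~\ref{lem:barrier} give \(\nu>0\) such that
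\begin{equation}\label{eq:core}
\phi_G(B\text{ is regular and its core is connected to }g)\ge1-e^{-M^\nu}.
\end{equation}

\section{Summability of Truncated Correlations}\label{sec:trunc}

\begin{proposition}\label{prop:trunc}
There is a negligible \(\zeta'\) with the following property. For every \(\delta>0\) there is \(N\) such that, for all large \(M\), every plus state \(G\) and every alive \(x\), some set \(X_0\) of at most \(N\) vertices satisfies
\[
\sum_{u\notin X_0,\ u\text{ alive}}\big(\la{\sigma_x;\sigma_u}_G-\zeta'\big)_+\le\delta .
\]
\end{proposition}

The rest of this section is the proof. View \(G\) as a multigraph whose vertices are the classes, with \(g\) an ordinary vertex. The \emph{size} of a class is its number of alive vertices. We may assume that \(x\) is not in the class of \(g\). We use random currents, with the notation of Appendix~\ref{app}; loops play no role there. By the switching lemma,
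\begin{equation}\label{eq:cov}
\la{\sigma_x;\sigma_u}_G=\mathcal Z_G^{-2}\sum_{\partial\n=\{x\}\triangle\{u\},\ \partial\n'=\varnothing}\mathrm w(\n)\mathrm w(\n')\,\one\{x\nleftrightarrow g\text{ in }\n+\n'\}.
\end{equation}

Explore the backbone of \(\n\) from \(x\), as in \cite{Aiz}. At the current class, examine the unexamined edges in a fixed order until one has odd current, and cross that edge. A \emph{trail} \(\gamma\) is a possible initial segment of this exploration that avoids \(g\) and ends at a class \(e(\gamma)\) visited for the first time. Let \(s(\gamma)\) be the total size of its classes, and let \(s^-(\gamma)\) be the same total without \(e(\gamma)\). Let \(\bar\gamma\) be the set of examined edges, and let \(G_\gamma\) be \(G\) with \(\bar\gamma\) deleted. Put
\[
q(\gamma)=\frac{\mathcal Z_{G_\gamma}}{\mathcal Z_G}\prod_{f\in\gamma}\sinh(\beta J_f)\prod_{f\in\bar\gamma\setminus\gamma}\cosh(\beta J_f)\le\prod_{f\in\gamma}\beta J_f .
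\]
The weight of a continuation of \(\gamma\) is \(q(\gamma)\) times the weight of the added part, computed in \(G_\gamma\). For any class \(y\), and any family of trails none of which extends another,
\begin{equation}\label{eq:prefix}
\sum_\gamma q(\gamma)\la{\sigma_{e(\gamma)}\sigma_y}_{G_\gamma}\le\la{\sigma_x\sigma_y}_G\le1 .
\end{equation}

Let \(n_*\) be a large constant, and put \(\bar n=\lfloor M^{\min(\nu/2,1/10)}\rfloor\), with \(\nu\) as in \eqref{eq:core}. Below, \(n_*\le n\le\bar n\). Let \(T\) be a box in an alive block whose longest side has \(n^2+1\) cells. If \(s^-(\gamma)\le n\), then under both \(\phi_G\) and \(\phi_{G_\gamma}\),
\begin{equation}\label{eq:depleted}
\mathbb P(T\text{ is regular and its core is not connected to }g)\le e^{-n}.
\end{equation}
Indeed, under \(\phi_G\) this probability is at most \(Cn^{2d}e^{-2n^2}+e^{-M^\nu}\), by \((*)\), \eqref{eq:Peierls} and \eqref{eq:core}. The measure \(\phi_{G_\gamma}\) is \(\phi_G\) conditioned on \(\bar\gamma\) being closed, an event of probability at least \(e^{-Cn}\).

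\begin{lemma}\label{lem:count}
The trails with \(s^-(\gamma)\le n\) have total weight at most \(n^C\).
\end{lemma}
\begin{proof}
Call such a trail \emph{free} if \(e(\gamma)\) has an alive vertex at distance more than \(n^3\) from the alive vertices of all earlier classes. This vertex lies in a cube of side \(n^2+1\) cells, inside its block, that contains no edge of \(\bar\gamma\). Lemma~\ref{lem:attach}(1) and \eqref{eq:depleted} give \(\la{\sigma_{e(\gamma)}\sigma_g}_{G_\gamma}\ge c_0/2\). Apply \eqref{eq:prefix} with \(y=g\) to the free trails visiting a given number of classes. It follows that the free trails have total weight at most \(2(n+1)/c_0\).

The trail with no step is free, so any trail \(\gamma\) that is not free has a longest free initial trail \(\gamma'\). The class \(e(\gamma)\) has a vertex within distance \(n^4\) of the at most \(n\) alive vertices in the classes of \(\gamma'\). This leaves at most \(Cn^{4d+1}\) choices for \(e(\gamma)\). For each choice, the continuations of \(\gamma'\) have total weight at most one, by \eqref{eq:prefix} in \(G_{\gamma'}\).
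\end{proof}

\begin{lemma}\label{lem:catch}
Let \(s^-(\gamma)\le n\le s(\gamma)\) and let \(y\) be a class. Consider currents \(\n\) on \(G_\gamma\) with sources \(\{e(\gamma)\}\triangle\{y\}\), and sourceless currents \(\n'\) on \(G\). The pairs for which \(\n+\n'\) connects no class of \(\gamma\) to \(g\) have total weight at most \(Ce^{-n^c}\mathcal Z_{G_\gamma}\mathcal Z_G\).
\end{lemma}
\begin{proof}
\emph{Geometry.} Let \(\mathcal D\) consist of \(n\) alive vertices of the classes of \(\gamma\), including all those outside \(e(\gamma)\). Every edge of \(\bar\gamma\) meets \(\mathcal D\). Put \(L=\lceil n^{1/2d}\rceil\). Some coordinate, say the first, takes at least \(n^{1/d}\) values on \(\mathcal D\). So there are \(p\) cells meeting \(\mathcal D\), with \(cn^{1/2d}\le p\le n\), whose first coordinates differ pairwise by at least \(2L\) cells.

Through each of these cells take a column of its block, parallel to the second axis, with a cross section of side \(L\). The columns are disjoint. Follow each column from its cell towards its farther end. At most \(n\) of its slices meet \(\mathcal D\), and \(n^3\ll M\). So some slice meeting \(\mathcal D\) is followed by \(n^2+1\) slices that do not. These form a box \(T_i\). A straight path \(P_i\) of at most \(2\ell\) edges joins \(\mathcal D\) to a vertex \(v_i\in T_i\).

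Let \(Y\) be the number of \(i\) for which \(v_i\) is connected to \(g\) by the restriction of \(\n+\n'\) to \(G_\gamma\). Put \(p_0=c_0^2p/4\).

\emph{Pairs with \(Y\ge p_0\).} Fix \(\n\), the parities of \(\n'\), and the values of \(\n'\) off the paths \(P_i\). The edges of the paths then carry positive current independently, each with probability at least \(c\). Explore the cluster of \(g\), and examine all of \(P_i\) when it is first reached. In the pairs we are counting, at least \(p_0\) paths are examined and none is entirely open. Their weight is therefore at most \(e^{-cp}\mathcal Z_{G_\gamma}\mathcal Z_G\).

\emph{Pairs with \(Y<p_0\).} Give independent uniform signs \(\tau\) to the clusters of the restricted current, with sign \(+\) on the cluster of \(g\). Let \(\sigma,\sigma'\) be independent Ising configurations on \(G_\gamma\) and \(G\), equal to \(+1\) at \(g\). For every function \(\Phi\),
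\[
\sum_{\n,\n'}\mathrm w(\n)\mathrm w(\n')\,\E[\Phi(\tau)\mid\n,\n']=\mathcal Z_{G_\gamma}\mathcal Z_G\,\E\big[\sigma_{e(\gamma)}\sigma_y\,\Phi(\sigma\sigma')\big].
\]
For monomials this is the switching lemma, and the general case follows by linearity. (Without sources it is the known link between double currents and the product of two Ising models; see \cite{DL}.) Given the currents, \(\sum_i\tau_{v_i}\le Y\) with probability at least \(1/2\). So the pairs with \(Y<p_0\) have weight at most
\[
2\,\mathcal Z_{G_\gamma}\mathcal Z_G\ \mathbb P\Big(\sum_i\sigma_{v_i}\sigma'_{v_i}<p_0\Big).
\]

Sample \(\sigma\) and \(\sigma'\) from two independent random cluster configurations. Except with probability \(Ce^{-p^{1/3}}\), the following hold.
\begin{itemize}
\item In each configuration, the core of every regular \(T_i\) is connected to \(g\). This is \eqref{eq:depleted}.
\item At least \(2p_0\) of the \(v_i\) are attached in \(T_i\) in both configurations. This follows from Lemma~\ref{lem:attach}(1).
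\item In each configuration, if the cluster of some \(v_i\) meets more than \(\sqrt p\) of the boxes, then it contains the core of one of them. To see this, explore the cluster and examine the inside of each box upon first reaching it. Each time, the vertex reached is attached with probability at least \(c_0\).
\end{itemize}
In that case, the \(v_i\) connected to \(g\) in both configurations contribute at least \(2p_0\) to the sum. Split the other terms according to whether \(v_i\) is connected to \(g\) in the first configuration. Each of the two parts is a sum of independent cluster signs of one configuration, given those of the other. Its squared coefficients add up to at most \(p^{3/2}\). By Hoeffding's inequality, each part is at least \(-p_0/2\) except with probability \(e^{-c\sqrt p}\).
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:trunc}]
In \eqref{eq:cov}, stop the backbone when it reaches the class of \(u\), or when \(s(\gamma)\ge\bar n\). By Lemmas~\ref{lem:count} and~\ref{lem:catch}, the trails with \(s(\gamma)\ge\bar n\) contribute at most \(\zeta'=C\bar n^Ce^{-\bar n^c}\), which is negligible.

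The remaining trails end at the class of \(u\). Summed over \(u\), those with \(s(\gamma)>n_0\) contribute at most \(\sum_{n>n_0}Cn^{C+1}e^{-n^c}\). This is at most \(\delta/2\) for a suitable \(n_0\ge n_*\).

A trail with \(s(\gamma)\le n_0\) has at most \(n_0^2\) steps and contributes at most \(\prod_{f\in\gamma}\beta J_f\). Those using an edge longer than \(R\) contribute at most \(C(n_0)\sum_{|v|>R}J_v\) in total, which is at most \(\delta/2\) for large \(R\). The others end in a set \(X_0\) of size bounded in terms of \(n_0\) and \(R\).
\end{proof}

\section{Concluding the Proof of Theorems~\ref{thm:main} and~\ref{thm:zeros}}\label{sec:induction}

\subsection{The Induction}
Put
\[
\eps=M^{-3d},\qquad\eps'=M^{d+1}\eps,\qquad r=\eps^2 .
\]
For a plus network let \(\Theta(G)=Z_z(G)/Z_\beta(G)\). When \(\Theta(G)\) has no zero in the polydisc, let \(V(G)\) be its holomorphic logarithm vanishing at \(z\equiv\beta\). For a state let \(\rho_z(H)=Z_z(H)/Z_z(\bar H)\), and put \(\rho_z=0\) for null networks. Recall that \(\rho_\beta\le1\).

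A state is \emph{mixed} if some connected component of alive blocks contains ports of both signs. In an unmixed state, give each alive vertex the sign of the ports of its component, and give \(g^\pm\) the sign \(\pm\). An unmixed state is \emph{frustrated} if some class contains two elements of opposite signs. Define
\[
\kappa(H)=\begin{cases}1/M&\text{if \(H\) is mixed},\\ 1-c_0^2/4&\text{if \(H\) is frustrated},\\ 1&\text{otherwise.}\end{cases}
\]
For a plus state \(G\) and a set \(W\) of alive blocks, let \(G^*_W\) be the following state. The blocks of \(W\) become dead, their incident edges are deleted, and the faces of the remaining alive blocks adjacent to \(W\) are pinned.

\begin{proposition}\label{prop:ind}
If \(M\) is large, the following hold throughout the polydisc, for every plus state \(G\) and every state \(H\).
\begin{enumerate}
\item[(a)] \(Z_z(G)\ne0\), and \(|\Theta(G^{\{x\}})/\Theta(G)-1|\le\eps\) for every \(x\in\Lambda_0\).
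\item[(b)] \(|V(G)-V(G^*_{\{B\}})|\le\eps M^{d+1/2}\) for every alive block \(B\).
\item[(c)] \(|\rho_z(H)-\rho_\beta(H)|\le\kappa(H)\,\eps'\sqrt{\rho_\beta(H)}\).
\end{enumerate}
\end{proposition}

We use induction on the number of edges. With no edge, nothing depends on \(z\). Assume the proposition for all states with fewer edges than the one considered. We first prove (a) and (b), and then (c). All terms \(o(\cdot)\) refer to \(M\to\infty\) and are uniform over states.

The indicator of \(\sigma_u=\sigma_v\) equals \(1-\one_{\sigma_u=1}-\one_{\sigma_v=1}+2\cdot\one_{\sigma_u=\sigma_v=1}\). In a plus state its real expectation is at least \(1/2\). So (a) implies, for plus states with fewer edges:
\begin{equation}\label{eq:merge}
\text{merging two classes other than \(\{g^-\}\) changes \(V\) by at most \(15\eps\).}
\end{equation}
There is no change at all if one of the classes contains neither \(g\) nor an alive vertex.

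\subsection{Removing Blocks}
Let \(H\) be a state, \(G=\bar H\), and \(W\) a nonempty set of alive blocks. Let \(F\) be the set of edges incident to \(W\). Given \(\xi\subset F\), form a set \(S=S(\xi)\) as follows. For each sound block of \(W\), take one vertex of its core. For each unsound one, take \(2k\) vertices on the adjacent face of each of its alive neighbours outside \(W\). Then for every \(s\in\{\pm\}^S\), the network \(H_\xi^{S,s}\) is null or is a state in which \(W\) is dead. It has fewer edges than \(H\). Passing through a common coarsening of the partitions, \eqref{eq:merge} gives
\begin{equation}\label{eq:ref}
|V(G_\xi^S)-V(G^*_W)|\le C\eps(M^d|W|+|\xi|).
\end{equation}

Under \(\phi_G\), the number \(|\xi|\) is dominated by a sum of independent Bernoulli variables of total mean at most \(CM^d|W|\). Also, \(|S|\) is at most \(|W|\) plus \(4dk\) times the number of unsound blocks. Use \eqref{eq:sound}, the bound \(k\ll M^{a/3}\), and Cauchy--Schwarz to separate even and odd blocks. This gives
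\begin{equation}\label{eq:S}
\E\,16^{|S|}\le C^{|W|}.
\end{equation}
When \(|W|\) is bounded, the part of this expectation where some block is unsound is negligible.

\subsection{Proof of (a) and (b)}
Let \(|W|\) be bounded independently of \(M\). Take an increasing coupling \(\xi\subset\xi'\) of the marginals on \(F\) of \(\phi_G\) and \(\phi_{G^{\{x\}}}\). Put \(G_1=G_\xi\), \(G_2=G^{\{x\}}_{\xi'}\) and \(S=S(\xi)\). Summing over the spins of \(S\),
\[
\Theta(G_i)=\Theta(G_i^S)\,\frac{\sum_s\rho_z(G_i^{S,s})}{\sum_s\rho_\beta(G_i^{S,s})}=:\Theta(G_i^S)(1+\mathcal R_i).
\]
The term \(s\equiv+\) equals one, and this sign pattern has real probability at least \(2^{-|S|}\). So (c) gives
\[
|\mathcal R_i|^2\le2^{|S|}\sum_{s\not\equiv+}\rho_\beta(G_i^{S,s})\le4^{|S|}\phi_{G_1}(\text{some vertex of \(S\) is not connected to }g).
\]
By \eqref{eq:core} and the remark after \eqref{eq:S}, \(\E|\mathcal R_i|^2\) is negligible.

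Put \(Y_i=V(G_i^S)-V(G^*_W)\). As in \eqref{eq:ref}, \(|Y_i|\le C\eps(M^d+|\xi'|)\). Also \(|\log(w_z/w_\beta)|\le C\eps^2(M^d+|\xi'|)\) at both \(\xi\) and \(\xi'\). Hence \eqref{eq:FK} yields
\begin{equation}\label{eq:first}
\frac{\Theta(G)}{\Theta(G^*_W)}=1+\E Y_1+O(\eps^2M^{2d}),\qquad\frac{\Theta(G^{\{x\}})}{\Theta(G^*_W)}=1+\E Y_2+O(\eps^2M^{2d}).
\end{equation}
Here \(\E Y_i=O(\eps M^d)\) and \(\eps^2M^{2d}=o(\eps)\). Taking \(W=\{B\}\) proves (b) and \(Z_z(G)\neq0\).

Call a class of \(G_1^S\) \emph{active} if it does not contain \(g\) and has an alive vertex outside \(W\). Let \(\mathcal N\) be the number of active classes that contain \(x\) or an endpoint of an edge of \(\xi'\setminus\xi\). We pass from \(G_1^S\) to \(G_2^S\) by merging classes, and at most \(\mathcal N\) of these mergers change \(V\). So \(|Y_2-Y_1|\le15\eps\mathcal N\). By \eqref{eq:first}, statement (a) follows if we find a bounded \(W\) with \(\E\mathcal N\le1/20\).

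If the class of \(x\) has no alive vertex there is nothing to prove, so we may take \(x\) alive. Let \(\delta\) be a small constant and take \(X_0\) from Proposition~\ref{prop:trunc}. Choose \(R\), independent of \(M\) and \(G\), with \(|X_0|\sum_{|v|>R}J_v\le\delta\). Let \(X_1\) be the set of alive vertices within distance \(R\) of \(X_0\cup\{x\}\). Let \(W\) be the union over \(u\in X_1\) of the sets \(W_u\) of Lemma~\ref{lem:tight}, applied with \(\delta/|X_1|\). Its size is bounded independently of \(M\).

If all blocks of \(W\) are sound and the event of Lemma~\ref{lem:tight} occurs for \(u\), then the class of \(u\) is not active. So the classes meeting \(X_1\) contribute at most \(\delta+o(1)\) to \(\E\mathcal N\).

Every other class counted by \(\mathcal N\) contains a lattice endpoint, outside \(X_1\), of an edge of \(\xi'\setminus\xi\). For \(f=\{u,v\}\in F\),
\[
\mathbb P(f\in\xi'\setminus\xi)=\frac{1-e^{-2\beta J_f}}2\cdot\frac{\la{\sigma_x;\sigma_u\sigma_v}_G}{1+\la{\sigma_x}_G}\le\beta J_f\big(\la{\sigma_x;\sigma_u}_G+\la{\sigma_x;\sigma_v}_G\big).
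\]
The inequality is FKG, as \(\sigma_u+\sigma_v-\sigma_u\sigma_v\) is increasing. An edge with a lattice endpoint outside \(X_1\) either avoids \(X_0\), or meets \(X_0\) and is longer than \(R\). So these edges contribute at most \(C\delta+C\zeta'M^d|W|\). Altogether \(\E\mathcal N\le C\delta+o(1)\), with \(C\) independent of \(\delta\). This proves (a).

\subsection{Proof of (c)}
Let \(G=\bar H\), and take \(W,F,S\) as above, now with \(|W|\) arbitrary. For an event \(\mathcal E\) depending on \(\xi\), put
\[
\rho_z(H;\mathcal E)=\sum_{\xi\in\mathcal E}\frac{w_z(\xi)Z_z(H_\xi)}{Z_z(G)}=\sum_{\xi\in\mathcal E}\sum_s\pi_z(\xi)\rho_z(H_\xi^{S,s}),\qquad\pi_z(\xi)=\frac{w_z(\xi)Z_z(G_\xi^S)}{Z_z(G)} .
\]
Note that \(\pi_\beta(\xi)\le\phi_G(\xi)\). Removing the blocks of \(W\) one at a time produces \(G_W^*\) with at most \(CM^d|W|\) extra pinned vertices. So (b), \eqref{eq:merge} and \eqref{eq:ref} give
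\[
|\pi_z(\xi)/\pi_\beta(\xi)-1|\le t(\xi):=\exp\big(C\eps(M^{d+1/2}|W|+|\xi|)\big)-1 .
\]
The variable \(U=t+t/\eps'\) satisfies \(\E U^8\le C^{|W|}M^{-4}\). Apply (c) to each \(H_\xi^{S,s}\) and use \(\rho_\beta\le\sqrt{\rho_\beta}\). Then apply Cauchy--Schwarz, using \(\sum_{\xi,s}\pi_\beta(\xi)\rho_\beta(H_\xi^{S,s})=\rho_\beta(H)\). We obtain
\begin{equation}\label{eq:key}
|\rho_z(H;\mathcal E)-\rho_\beta(H;\mathcal E)|\le\eps'\sqrt{\rho_\beta(H)}\ \E\Big[\one_{\mathcal E}\sum_s\big(U+\kappa(H_\xi^{S,s})\big)^2\Big]^{1/2}.
\end{equation}
Here the expectation is under \(\phi_G\), and the sum runs over the \(s\) for which \(H_\xi^{S,s}\) is not null.

\subsubsection*{Mixed states}
Take a shortest path of alive blocks from a block with a plus port to a block with a minus port. It is clear: a dead block within distance \(r_i\) of \(B_i\) would give a port at alive distance less than \(r_i\) from \(B_i\), and hence a shorter path. By Lemma~\ref{lem:barrier}, every configuration that does not connect \(g^+\) to \(g^-\) has an entirely bad barrier.

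By M\"obius inversion, the indicator that such a barrier exists equals \(\sum_{\mathcal B}c_{\mathcal B}\one\{\mathcal B\text{ is bad}\}\). Here \(|c_{\mathcal B}|\le2^{|\mathcal B|}\), and \(c_{\mathcal B}=0\) unless \(\mathcal B\) is a nonempty union of barriers. Thus
\[
\rho_z(H)=\sum_{\mathcal B}c_{\mathcal B}\,\rho_z(H;\mathcal B\text{ is bad}).
\]
For each term apply \eqref{eq:key}, with \(W\) made of \(\mathcal B\) and its alive neighbours. By H\"older's inequality, \eqref{eq:bad} and \eqref{eq:S}, the last factor in \eqref{eq:key} is at most \((C\zeta^{1/4})^{|\mathcal B|}\). By \eqref{eq:barriers}, the sum of these factors with weights \(|c_{\mathcal B}|\) is negligible. In particular it is at most \(1/M\).

\subsubsection*{Frustrated states}
Take two elements of one class with opposite signs. One or both are alive vertices; let \(W\) consist of their blocks. If there are two blocks, they lie in different components. Apply \eqref{eq:key} to the sure event. The terms containing \(U\) contribute \(o(1)\) to the expectation, and so does the event that a block of \(W\) is bad. Suppose then that the blocks of \(W\) are good.

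Let \(s^0\) give each core the sign of its component. With probability at least \(c_0^2\), the chosen alive vertices are attached in their blocks. In that case \(H_\xi^{S,s^0}\) is null.

Let \(s\neq s^0\), and let \(B\in W\) be a block whose core receives the other sign. If \(B\) has a port, then \(H_\xi^{S,s}\) is null. Otherwise all neighbours of \(B\) are alive, and each acquires a port of that other sign. One of these neighbours is joined to an old port of the component by alive blocks avoiding \(B\). So \(H_\xi^{S,s}\) is null or mixed.

The expectation in \eqref{eq:key} is therefore at most \(1-c_0^2+3M^{-2}+o(1)\). This is less than \((1-c_0^2/4)^2\).

\subsubsection*{The remaining states}
Call an edge \emph{crossing} if its endpoints have opposite signs. If there is none, multiplying every alive spin by its sign shows that \(Z_z(H)=Z_z(\bar H)\). Then \(\rho_z=\rho_\beta=1\).

Otherwise, let \(F\) be the set of all crossing edges if their total weight is at most one. If it exceeds one, let \(F\) be a subset of weight between \(1\) and \(C\). Deleting crossing edges preserves (S1), so each \(H_\xi\) is null or is a state with fewer edges. By \eqref{eq:merge} and \eqref{eq:FK}, we have \(|V(G_\xi)-V(G_\varnothing)|\le15\eps|\xi|\) and \(|V(G)-V(G_\varnothing)|\le C\eps\). So \eqref{eq:key} holds with \(S=\varnothing\) and \(\E U^2=o(1)\).

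If \(\xi\ne\varnothing\), then \(H_\xi\) is null, mixed or frustrated, so its \(\kappa\) is at most \(1-c_0^2/4\). If \(\xi=\varnothing\) and \(F\) contains all crossing edges, then \(\rho_z(H_\xi)=\rho_\beta(H_\xi)\), and its \(\kappa\) can be replaced by \(0\). If \(F\) has weight at least one, then \(\phi_G(\xi=\varnothing)\le1-c\). In every case the expectation in \eqref{eq:key} is at most \(1-c+o(1)\le1\). This completes the proof of Proposition~\ref{prop:ind}.\qed

\subsection{Analyticity of the Pressure and of Correlations}
Fix \(M\) as in Proposition~\ref{prop:ind}, and let \(G\) be the state describing the model of Theorem~\ref{thm:zeros}. By (a), \(Z_z(G)\neq0\), and the complex probability of \(\{\sigma\equiv+1\text{ on }S\}\) has modulus at most \((1+\eps)^{|S|}\). Expanding \(\sigma_A=\prod_{u\in A}(2\cdot\one_{\sigma_u=1}-1)\) gives \(|\la{\sigma_A}|\le(3+2\eps)^{|A|}\). This proves Theorem~\ref{thm:zeros}.

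Now take \(h\equiv0\) and all parameters equal to \(z\). Pin the vertices of \(\Lambda\) one by one. Since \(Z_z(G^\Lambda)=1\), statement (a) gives \(|V(G)|\le2\eps|\Lambda|\). So \(V(G)/|\Lambda|\) and the finite volume correlations are holomorphic on \(\{|z-\beta|<r\}\), and bounded there uniformly in \(\Lambda\). For real \(z\) they converge along cubes, to \(\psi(z,0)-\psi(\beta,0)\) and \(\la{\sigma_A}^+_z\) respectively. Vitali's theorem yields Theorem~\ref{thm:main}.\qed

\appendix
\section{Classical Tools}\label{app}

\subsection*{Correlations}
In a ferromagnet without field, the following form of Lebowitz's inequality \cite{Leb} holds:
\begin{equation}\label{eq:Leb}
\la{\sigma_x\sigma_y;\sigma_u\sigma_v}\ge\big|\la{\sigma_x\sigma_u}\la{\sigma_y\sigma_v}-\la{\sigma_x\sigma_v}\la{\sigma_y\sigma_u}\big| .
\end{equation}
Indeed, let \(\sigma'\) be an independent copy of \(\sigma\) and put \(\tau=\sigma\sigma'\). Given \(\tau\), the law of \(\sigma\) is ferromagnetic. So \(\E[\sigma_x\sigma_y\sigma_u\sigma_v(1-\tau_u\tau_v)(1\pm\tau_x\tau_u)]\ge0\), and expanding gives \eqref{eq:Leb}.

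Under \eqref{eq:J}, the free and plus states have the same even correlations. This is proved in \cite{Rao}, and in \cite{Leb} outside a countable set of temperatures, which would suffice here. Hence, for all \(u,v\),
\begin{equation}\label{eq:free}
\la{\sigma_u\sigma_v}^{\mathrm{free}}_{\beta_0}\ge m^*(\beta_0)^2 .
\end{equation}

\subsection*{Random Cluster Measures}
We use the Edwards--Sokal coupling and the following facts; see \cite{Gri}. Given all other edges, the configuration on a set of edges dominates the free measure on that set. A single edge is open with conditional probability between \(\tanh(\beta J_f)\) and \(1-e^{-2\beta J_f}\). Merging classes or increasing couplings increases the measure. Splitting each edge in two parallel ones shows that, for \(b<\beta\), the measure at \(\beta\) dominates the union of the measure at \(b\) and an independent percolation with parameters \(\tanh((\beta-b)J_f)\).

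\subsection*{Random Currents}
A current \(\n\) assigns a nonnegative integer to each edge. Its weight is \(\mathrm w(\n)=\prod_f(\beta J_f)^{\n_f}/\n_f!\), and \(\partial\n\) is its set of vertices of odd degree. With \(\mathcal Z_G=\sum_{\partial\n=\varnothing}\mathrm w(\n)\), one has \(\sum_{\partial\n=A}\mathrm w(\n)=\mathcal Z_G\la{\sigma_A}_G\) for \(|A|\) even. Let \(\n\) range over currents on a subgraph \(G'\), and \(\n'\) over currents on \(G\). Let \(\mathcal F_B\) be the event that every cluster of the restriction of \(\n+\n'\) to \(G'\) contains an even number of points of \(B\). The switching lemma \cite{Aiz,ADS} states that
\[
\sum_{\partial\n=A,\ \partial\n'=\varnothing}\mathrm w(\n)\mathrm w(\n')\one_{\mathcal F_B}=\sum_{\partial\n=A\triangle B,\ \partial\n'=B}\mathrm w(\n)\mathrm w(\n').
\]

\subsection*{Boundaries}
We use two facts from \cite{Tim}. In a box of \(\Zd\), the edges between a connected set and its connected complement form a linked set. For a finite \(*\)-connected subset of \(\Zd\), the \(*\)-neighbours that lie in the infinite component of its complement form a connected set.

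\end{document}
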